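\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\de}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Isospectral algebras need not be medial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A commutative algebra of dimension~$n$ with exactly $2^n$ idempotents is called \emph{isospectral} if the multiplications by its nonzero idempotents all have the same spectrum. The work of Krasnov and Tkachev raises the question whether such an algebra must be medial, in which case there would be only one in each dimension. We answer in the negative with an explicit example of dimension four, the smallest possible. We also show that this example and the medial one are the only four-dimensional isospectral algebras with a nontrivial automorphism.
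\end{abstract}

\maketitle

\section{Introduction}

A commutative, possibly nonassociative, product on~$\C^n$ is a partially symmetric tensor of order three, and its nonzero idempotents are eigenvectors of that tensor. Each idempotent carries numerical invariants, namely the eigenvalues of the multiplication by it. We are interested in how much these numbers say about the product in the most homogeneous situation, when they do not depend on the idempotent. We first recall what is known.

\subsection*{Spectra of idempotents in the literature}
A general product on~$\C^n$ has $2^n-1$ nonzero idempotents, see for instance~\cite{CS}. The configurations that they form in~$\p^{n-1}$ are studied in~\cite{ASS}. Their spectra are not arbitrary: Krasnov and Tkachev~\cite{KT1} deduced universal relations among them from the Euler--Jacobi formula, and proposed to recover the structure of an algebra from its spectral data.

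The same data occur in differential equations, since the squaring map of an algebra is a quadratic homogeneous vector field and defines a foliation of~$\p^{n-1}$. For $n=3$, results of Guillot and of Lins Neto show that the spectra determine a general algebra up to finitely many choices; see \cite[Section~2.2.3]{Gu} and~\cite{LN}.

\subsection*{Isospectral algebras}
Throughout the paper, an \emph{algebra} is a finite-dimensional complex vector space~$A$ with a commutative bilinear product, and $L_x$ is the multiplication by $x \in A$. Following~\cite{KT1}, an algebra of dimension~$n$ is \emph{generic} if it has exactly $2^n$ idempotents, zero included. We call it \emph{isospectral} if it is generic and the characteristic polynomial of~$L_c$ is the same for all nonzero idempotents~$c$. This polynomial is then $t^n-1$, by \cite[Corollary~5.2]{KT1}.

The known example is the algebra $\sC_n = \C^n$ with product
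\[
  (xy)_j = x_{j-1}\,y_{j-1} \,, \qquad j \in \Z/n \,.
\]
It is \emph{medial}, that is, it satisfies the identity $(xy)(zw) = (xz)(yw)$. Krasnov and Tkachev proved in~\cite{KT2} that every medial isospectral algebra of dimension~$n$ is isomorphic to~$\sC_n$, which they present as an isotope of $\C[z]/(z^n-1)$. The classification of isospectral algebras thus depends on the following question.

\begin{center}
\emph{Is every isospectral algebra medial?}
\end{center}

A positive answer is announced in the introduction of~\cite{KT2}. However, as reported in \cite[Section~1]{Tk}, the implication is obtained there under additional conditions. To our knowledge, the unconditional question has remained open, and no isospectral algebra other than~$\sC_n$ has been described.

\subsection*{Our results}
We show that the answer is negative. Specifically, we
\begin{itemize}
  \item construct an isospectral algebra~$\sE$ of dimension~$4$ that is not medial (Theorem~\ref{thm:example}); no such algebra exists in smaller dimension;
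  \item prove that $\sC_4$ is the only isospectral algebra of dimension~$4$ having three idempotents that are aligned in~$\p^3$ (Theorem~\ref{thm:aligned});
  \item prove that $\sC_4$ and~$\sE$ are the only isospectral algebras of dimension~$4$ with a nontrivial automorphism, and that $\Aut(\sE) \cong \Z/5$ (Theorem~\ref{thm:symmetries});
  \item deduce that the Jouanolou foliation of degree~$2$ on~$\p^3$ is not determined by the linear parts of its singularities (Corollary~\ref{cor:jouanolou}).
\end{itemize}

\subsection*{Content of the paper}
Section~\ref{sec:conditions} translates isospectrality into the membership of some traces in a determinantal ideal, and treats dimensions two and three. Section~\ref{sec:five} solves these conditions in the presence of a symmetry of order five; this is where $\sE$ appears. Section~\ref{sec:aligned} deals with subalgebras and alignments. Section~\ref{sec:symmetries} goes through the remaining symmetries.

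\subsection*{Computations}
No proof relies on computer algebra. All the identities we use are written out and can be checked by hand.

\subsection*{Notation and preliminaries}
We fix a primitive third root of unity~$\omega$. An algebra~$A$ is determined by its squaring map $F(x) = x^2$. In linear coordinates, $L_x$ is one half of the Jacobian matrix $DF(x)$. We set
\[
  \chi_x(t) = \det(t-L_x) \,, \qquad
  \tau_k(x) = \tr L_x^k \,, \qquad
  g_{jk} = x_jF_k - x_kF_j \,.
\]
The cubic forms~$g_{jk}$ generate an ideal~$I_A$, whose zeros in~$\p(A)$ are the \emph{eigenpoints} of~$A$. A \emph{$2$-nilpotent} is a nonzero $x \in A$ with $x^2=0$. When there are no $2$-nilpotents, each eigenpoint is represented by exactly one nonzero idempotent.

We use the following result; see \cite[Section~3 and Theorem~4.1]{KT1}.

\begin{theorem}[Krasnov--Tkachev]
\label{thm:KT}
An algebra of dimension~$n$ is generic if and only if it has no $2$-nilpotents and $\chi_c(1/2) \neq 0$ for every idempotent~$c$. In this case
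\begin{equation}
\label{eq:syzygy}
  \sum_{c^2 = c \neq 0} \frac{\chi_c(t)}{\chi_c(1/2)} = 2^n(1-t^n) \,.
\end{equation}
\end{theorem}

In particular, subalgebras of generic algebras are generic. Equation~\eqref{eq:syzygy} also explains why $\chi_c(t) = t^n-1$ in the isospectral case.

\section{Conditions imposed by isospectrality}
\label{sec:conditions}

The next criterion allows us to test isospectrality without computing any idempotent.

\begin{prop}
\label{prop:criterion}
An algebra~$A$ of dimension $n \geq 2$ is isospectral if and only if it has no $2$-nilpotents and $\tau_1, \dotsc, \tau_{n-1} \in I_A$. In this case the idempotents span~$A$.
\end{prop}
\begin{proof}
Suppose that the two conditions hold, and let $c$ be a nonzero idempotent. Then $\tau_k(c)=0$ for $1 \leq k<n$, so Newton's identities give $\chi_c(t) = t^n-\lambda$ for some $\lambda \in \C$. From $L_c\,c=c$ we get $\lambda=1$. Hence $\chi_c(1/2) \neq 0$, and $A$ is generic by Theorem~\ref{thm:KT}.

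Conversely, let $A$ be isospectral. Then $\tau_1, \dotsc, \tau_{n-1}$ vanish at all eigenpoints, so it is enough to show that $I_A$ is the full homogeneous ideal of this finite set. The ideal~$I_A$ is generated by the maximal minors of a $2 \times n$ matrix and has the expected codimension $n-1$. Its quotient ring is therefore Cohen--Macaulay \cite[Theorem~18.18]{Ei}, so $I_A$ is saturated.

It remains to see that $I_A$ defines a reduced scheme. Given a nonzero idempotent~$c$, choose a linear form~$\ell$ with $\ell(c)=1$. In the chart $\ell=1$, the scheme is defined by $F(x)-\ell(F(x))\,x=0$. The differential of this system at~$c$ is the endomorphism of $A/\C c$ induced by $2L_c-1$, which is invertible.

Finally, the idempotents span~$A$ because $I_A$ contains no nonzero linear form.
\end{proof}

\begin{rmk}
\label{rmk:four}
The ideal~$I_A$ is generated by cubics. So, for $n=4$, the trace conditions say that $\tau_1$ and~$\tau_2$ vanish identically and that $\tau_3$ is a linear combination of the six forms~$g_{jk}$.
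\end{rmk}

In small dimension the conditions leave no freedom. The case $n=2$ of the following statement is noted in~\cite{KT2}; for $n=3$, compare the study of the Jouanolou foliation in~\cite{LN}. We include the short proof.

\begin{prop}
\label{prop:small}
An isospectral algebra of dimension $n \in \{2,3\}$ is isomorphic to~$\sC_n$.
\end{prop}
\begin{proof}
It suffices to show that there is at most one isomorphism class. We take coordinates with respect to a basis of eigenvectors of~$L_c$ whose first vector is a nonzero idempotent~$c$.

For $n=2$ we have $F = (x^2+\beta u^2,\, -2xu+pu^2)$. The condition $\tau_1=0$ gives $p=0$. Since there are no $2$-nilpotents, $\beta \neq 0$, and rescaling~$u$ we obtain $\beta=1$.

For $n=3$ we have
\[
  F = \bigl(x^2+\beta_1u^2+2\beta uv+\beta_2v^2,\ 2\omega xu+G(u,v),\ 2\omega^2xv+H(u,v)\bigr) \,.
\]
The vanishing of~$\tau_1$, and of the part of~$\tau_2$ that is linear in~$x$, gives
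\[
  \de_uG+\de_vH = 0 \,, \qquad \omega\,\de_uG+\omega^2\de_vH = 0 \,.
\]
Thus $G=pv^2$ and $H=qu^2$. What is left of $\tau_2=0$ reads
\[
  pq\,uv+\omega u(\beta_1u+\beta v)+\omega^2v(\beta u+\beta_2v) = 0 \,,
\]
so $\beta_1=\beta_2=0$ and $\beta=pq$. The absence of $2$-nilpotents forces $pq \neq 0$, and rescaling $u$ and~$v$ we obtain $p=q=1$.
\end{proof}

\section{Algebras with a symmetry of order five}
\label{sec:five}

In this section, indices are taken modulo~$4$. Let $\zeta$ be a primitive fifth root of unity, and let $\sigma$ be the linear map of~$\C^4$ that multiplies the coordinate~$x_j$ by~$\zeta^{2^j}$. The only quadratic monomials that $\sigma$ multiplies by~$\zeta^{2^j}$ are $x_{j-1}^2$ and $x_{j+1}x_{j+2}$. Hence $\sigma$ is an automorphism of an algebra exactly when
\begin{equation}
\label{eq:family}
  F_j = a_j\,x_{j-1}^2+2b_j\,x_{j+1}x_{j+2}
\end{equation}
for some $a_j, b_j \in \C$.

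\begin{rmk}
\label{rmk:scaling}
The change of coordinates $x_j = t_jx_j'$ replaces $a_j$ by $a_jt_{j-1}^2/t_j$ and $b_j$ by $b_jt_{j+1}t_{j+2}/t_j$. The endomorphism $(t_j) \mapsto (t_{j-1}^2/t_j)$ of $(\C^*)^4$ has finite kernel, so it is surjective. If there are no $2$-nilpotents, all the~$a_j$ are nonzero, and we can therefore make them equal to~$1$. If moreover all the~$b_j$ vanish, we obtain~$\sC_4$.
\end{rmk}

\subsection{The traces}
We write $m_j = x_jx_{j+1}^2$.

\begin{lemma}
\label{lemma:traces}
For the algebra~\eqref{eq:family} we have $\tau_1=0$ and
\begin{align*}
  \tfrac12\tau_2 &= (a_1b_0+a_3b_2+b_1b_3)\,x_0x_2+(a_2b_1+a_0b_3+b_0b_2)\,x_1x_3 \,, \\
  \tfrac13\tau_3 &= \textstyle\sum_j \gamma_j\,m_j \,, \qquad \text{where } \gamma_j = b_j\,(a_{j+1}a_{j+2}+b_{j+2}b_{j+3}) \,.
\end{align*}
Moreover,
\begin{align*}
  g_{02} &= a_2m_0-2b_0m_1-a_0m_2+2b_2m_3 \,, \\
  g_{13} &= 2b_3m_0+a_3m_1-2b_1m_2-a_1m_3 \,.
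\end{align*}
\end{lemma}
\begin{proof}
The matrix $L=L_x$ has zero diagonal, and its other entries are
\[
  L_{j,j-1} = a_jx_{j-1} \,, \qquad L_{j,j+1} = b_jx_{j+2} \,, \qquad L_{j,j+2} = b_jx_{j+1} \,.
\]
Thus $\tau_1=0$, and $\frac12\tau_2 = \sum_{j<k}L_{jk}L_{kj}$ gives the first formula. The form $\frac13\tau_3$ is the sum, over the four triples $\{j,j+1,j+2\}$, of the two products
\begin{align*}
  L_{j,j+2}\,L_{j+2,j+1}\,L_{j+1,j} &= b_ja_{j+1}a_{j+2}\,m_j \,, \\
  L_{j,j+1}\,L_{j+1,j+2}\,L_{j+2,j} &= b_jb_{j+1}b_{j+2}\,m_{j+2} \,.
\end{align*}
This gives the second formula. The last two follow directly from~\eqref{eq:family}.
\end{proof}

\subsection{The algebra \texorpdfstring{$\sE$}{E}}

\begin{definition}
\label{def:E}
Let $\eta$ and~$\rho$ satisfy
\begin{equation}
\label{eq:constants}
  \eta^2+8\eta = 1 \,, \qquad \rho^2 = 1-4\eta \,;
\end{equation}
for instance, $\eta = \sqrt{17}-4$ and $\rho = \sqrt{17-4\sqrt{17}}$. We denote by~$\sE$ the algebra on~$\C^4$ with squaring map
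\begin{align*}
  F_0 &= x_3^2+(1+\rho)\,x_1x_2 \,, & F_1 &= \eta\,x_0^2-(\eta+\rho)\,x_2x_3 \,, \\
  F_2 &= x_1^2+(1-\rho)\,x_3x_0 \,, & F_3 &= \eta\,x_2^2-(\eta-\rho)\,x_0x_1 \,.
\end{align*}
\end{definition}

\begin{theorem}
\label{thm:example}
The algebra~$\sE$ has exactly $15$ nonzero idempotents, and each of them has spectrum $\{1,i,-1,-i\}$. Thus $\sE$ is isospectral. It is not medial.
\end{theorem}
\begin{proof}
The algebra is of the form~\eqref{eq:family}, with
\[
  (a_0,a_1,a_2,a_3) = (1,\eta,1,\eta) \,, \qquad
  (b_0,b_1,b_2,b_3) = \tfrac12\,(1+\rho,\,-\eta-\rho,\,1-\rho,\,\rho-\eta) \,.
\]
From~\eqref{eq:constants} we get $\eta\rho \neq 0$ and
\begin{equation}
\label{eq:sums}
  b_0+b_2 = 1 \,, \qquad b_0b_2 = \eta \,, \qquad b_1+b_3 = b_1b_3 = -\eta \,.
\end{equation}

We first check the trace conditions. By Lemma~\ref{lemma:traces} and~\eqref{eq:sums}, we have $\tau_1=\tau_2=0$ and
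\[
  (\gamma_0,\gamma_1,\gamma_2,\gamma_3) = \eta\,(b_0+b_3,\ b_1-b_0,\ b_2+b_1,\ b_3-b_2) = \tfrac{\eta}{2}\,w \,,
\]
where
\[
  w = (1-\eta,\ -1-\eta,\ 1-\eta,\ -1-\eta)+2\rho\,(1,-1,-1,1) \,.
\]
On the other hand, the coefficients of $m_0, \dotsc, m_3$ in $(1+\eta)g_{02}+(1-\eta)g_{13}$ form the vector
\[
  \rho\,(1-\eta,\ -1-\eta,\ 1-\eta,\ -1-\eta)+(1+\eta^2)\,(1,-1,-1,1) \,.
\]
This vector equals~$\rho w$, because $1+\eta^2 = 2-8\eta = 2\rho^2$. Therefore
\[
  \tau_3 = \frac{3\eta}{2\rho}\,\bigl((1+\eta)\,g_{02}+(1-\eta)\,g_{13}\bigr) \in I_{\sE} \,.
\]

Next, suppose that $F(x)=0$, that is, $a_jx_{j-1}^2 = -2b_jx_{j+1}x_{j+2}$ for all~$j$. Multiplying these four equations and using~\eqref{eq:sums}, we obtain
\[
  \eta^2(x_0x_1x_2x_3)^2 = -16\,\eta^2(x_0x_1x_2x_3)^2 \,,
\]
so some coordinate vanishes. If $x_k=0$, the equation $F_{k+2}=0$ gives $x_{k+1}=0$. Hence $x=0$, and there are no $2$-nilpotents. By Proposition~\ref{prop:criterion}, the algebra is isospectral.

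Finally, let $e_0, \dotsc, e_3$ be the standard basis. We have $e_0e_0=\eta e_1$, $e_1e_2=b_0e_0$, $e_0e_1=b_3e_3$, and $e_0e_2=0$. Thus
\[
  (e_0e_0)(e_2e_1) = \eta\,b_0b_3\,e_3 \neq 0 = (e_0e_2)(e_0e_1) \,,
\]
and the medial identity fails.
\end{proof}

\subsection{Uniqueness}
The constants in Definition~\ref{def:E} are forced, in the following sense.

\begin{prop}
\label{prop:five}
An isospectral algebra of the form~\eqref{eq:family} is isomorphic to~$\sC_4$ or to~$\sE$.
\end{prop}
\begin{proof}
By Remark~\ref{rmk:scaling}, we may assume $a_j=1$ for all~$j$. Set
\[
  s = b_0+b_2 \,, \quad \delta = b_0-b_2 \,, \quad s' = b_1+b_3 \,, \quad \delta' = b_1-b_3 \,.
\]
The condition $\tau_2=0$ says that $b_1b_3=-s$ and $b_0b_2=-s'$. Hence
\begin{equation}
\label{eq:deltas}
  \delta^2 = s^2+4s' \,, \qquad \delta'^2 = s'^2+4s \,,
\end{equation}
and
\[
  (\gamma_0,\gamma_1,\gamma_2,\gamma_3) = (b_0-s'b_3,\ b_1-sb_0,\ b_2-s'b_1,\ b_3-sb_2) \,.
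\]
The form~$\tau_3$ is invariant under~$\sigma$, while $g_{jk}$ is multiplied by $\zeta^{2^j+2^k}$. So, by Remark~\ref{rmk:four}, we have $\frac23\tau_3 = Ug_{02}+Wg_{13}$ for some $U,W \in \C$. Comparing the differences and the sums of the coefficients of $m_0,m_2$ and of $m_1,m_3$, we find
\begin{align*}
  \delta+s'\delta' &= U+s'W \,, & \delta'-s\delta &= W-sU \,, \\
  s-s'^2 &= -\delta'W \,, & s'-s^2 &= -\delta U \,.
\end{align*}
Write $W=\delta'-\theta$. The first equation gives $U=\delta+s'\theta$. In view of~\eqref{eq:deltas}, the other three become
\[
  (1+ss')\,\theta = 0 \,, \qquad 5s = \delta'\theta \,, \qquad s'\,(5+\delta\theta) = 0 \,.
\]

If $\theta=0$, then $s=s'=0$, and $\delta=\delta'=0$ by~\eqref{eq:deltas}. The algebra is~$\sC_4$.

If $\theta \neq 0$, then $s'=-1/s$, $\delta\theta=-5$, and $\delta'=-s\delta$. The algebra is thus determined by the pair $(s,\delta)$, which by~\eqref{eq:deltas} satisfies
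\[
  s^6-8s^3-1 = 0 \,, \qquad \delta^2 = s^2-4/s \,.
\]
The following changes of coordinates preserve the form~\eqref{eq:family} and the normalization $a_j=1$:
\begin{itemize}
  \item shifting the indices by one replaces $s$ by~$-1/s$, so it exchanges the two possible values of~$s^3$;
  \item rescaling by $(\omega^2,\omega,\omega^2,\omega)$ replaces $s$ by~$\omega s$;
  \item shifting the indices by two replaces $(s,\delta)$ by $(s,-\delta)$.
\end{itemize}
They act transitively on the possible pairs $(s,\delta)$, so this case yields at most one isomorphism class. By Theorem~\ref{thm:example}, it is the class of~$\sE$.
\end{proof}

In particular, the isomorphism class of~$\sE$ does not depend on the solution of~\eqref{eq:constants} that we choose.

\section{Subalgebras and aligned eigenpoints}
\label{sec:aligned}

In this section and in the next one, $A$ is an isospectral algebra of dimension~$4$.

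\subsection{Possible subalgebras}
We start with an elementary observation. For gradients of ternary cubics, its counterpart is the fact that a line through three eigenpoints is contracted by the Geiser map, see \cite[Section~1]{BGL}.

\begin{lemma}
\label{lemma:line}
A two-dimensional subspace $B \subset A$ is a subalgebra if and only if the line~$\p(B)$ contains three eigenpoints.
\end{lemma}
\begin{proof}
A subalgebra is generic, so it has three nonzero idempotents. Conversely, the components of the map $B \to A/B$ induced by~$F$ are binary quadratic forms. If they vanish at three points of~$\p(B)$, they are zero.
\end{proof}

\begin{lemma}
\label{lemma:subalgebras}
The algebra~$A$ has no subalgebra of dimension~$3$, and every subalgebra of dimension~$2$ is isomorphic to~$\sC_2$.
\end{lemma}
\begin{proof}
We apply~\eqref{eq:syzygy} to a subalgebra~$B$ and compare leading coefficients.

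If $\dim B=3$, the characteristic polynomial on~$B$ of a nonzero idempotent $c \in B$ is $(t^4-1)/(t-\lambda_c)$, with $\lambda_c \in \{-1,\pm i\}$. We obtain $\sum_c (1/2-\lambda_c)=15/2$, so the seven numbers~$\lambda_c$ add up to~$-4$. Then four of them equal~$-1$, and the other three belong to $\{\pm i\}$ and add up to zero. This is impossible.

If $\dim B=2$, the characteristic polynomial is $(t-1)(t-\lambda_c)$, with $\lambda_c \in \{-1,\pm i\}$. We obtain $\sum_c 1/(1-2\lambda_c)=1$. Each of the three summands has real part~$1/3$ if $\lambda_c=-1$, and~$1/5$ otherwise. Hence $\lambda_c=-1$ for all~$c$, and Proposition~\ref{prop:small} applies.
\end{proof}

\subsection{Algebras with an aligned triple}

\begin{theorem}
\label{theorem:aligned-placeholder}\label{thm:aligned}
If three eigenpoints of~$A$ are aligned, then $A \cong \sC_4$.
\end{theorem}
\begin{proof}
By the two lemmas, $A$ has a subalgebra~$B$ with coordinates $x,y$ and squaring map $(y^2,x^2)$. Its three nonzero idempotents satisfy $xy=1$.

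\emph{A normal form.} Let $M=xM_1+yM_2$ be the endomorphism of~$A/B$ induced by the multiplication by $(x,y) \in B$. At the three idempotents it has eigenvalues~$\pm i$, so $\tr M=0$ and $\det M=xy$ identically. Thus $M_1$ and~$M_2$ are nilpotent, with $\tr(M_1M_2)=-1$. Taking suitable generators of their kernels as a basis of~$A/B$, we get $M=\left(\begin{smallmatrix} 0 & x \\ -y & 0 \end{smallmatrix}\right)$. Hence there are coordinates $x,y,u,v$ on~$A$ in which the components of~$F$ are
\begin{align*}
  F_x &= y^2+2xS+2yS'+Q \,, & F_u &= 2xv+P_1 \,, \\
  F_y &= x^2+2xT'+2yT+R \,, & F_v &= -2yu+P_2 \,,
\end{align*}
where $S,S',T,T'$ are linear forms and $Q,R,P_1,P_2$ are quadratic forms in $u,v$.

Let $\alpha=\alpha_1u+\alpha_2v$ and $\beta=\beta_1u+\beta_2v$. Passing to the coordinates $x+\alpha$ and $y+\beta$ preserves this shape. It replaces $S'$ by $S'-\beta-\alpha_2u$ and $T'$ by $T'-\alpha+\beta_1v$. We may therefore assume $S'=T'=0$. Write
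\begin{align*}
  S &= s_1u+s_2v \,, & Q &= q_1u^2+2q_2uv+q_3v^2 \,, \\
  T &= t_1u+t_2v \,, & R &= r_1u^2+2r_2uv+r_3v^2 \,,
\end{align*}
and let $(p_{jk})$ be half the Jacobian matrix of $(P_1,P_2)$. The multiplication operator is $K+N$, where
\[
  K = \begin{pmatrix} 0 & y & s_1x & s_2x \\ x & 0 & t_1y & t_2y \\ 0 & 0 & 0 & x \\ 0 & 0 & -y & 0 \end{pmatrix}, \quad
  N = \begin{pmatrix} S & 0 & q_1u+q_2v & q_2u+q_3v \\ 0 & T & r_1u+r_2v & r_2u+r_3v \\ v & 0 & p_{11} & p_{12} \\ 0 & -u & p_{21} & p_{22} \end{pmatrix}.
\]
We impose the conditions of Remark~\ref{rmk:four}, separating the terms according to their degree in $u,v$. Write $\frac13\tau_3 = \sum \kappa_{jk}\,g_{jk}$, where the sum runs over the six pairs of variables. In degree zero this reads $0=\kappa_{xy}(x^3-y^3)$, so $\kappa_{xy}=0$.

\emph{Terms of degree one.} From $\tau_2=0$ we get
\[
  0 = \tr(KN) = x\,(s_1v+p_{21})-y\,(t_2u+p_{12}) \,,
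\]
so $p_{21}=-s_1v$ and $p_{12}=-t_2u$. Since $\de_vp_{11}=\de_up_{12}$ and $\de_up_{22}=\de_vp_{21}$, the condition $\tr N=0$ then gives $p_{11}=-T$ and $p_{22}=-S$. Hence
\[
  P_1 = -t_1u^2-2t_2uv \,, \qquad P_2 = -2s_1uv-s_2v^2 \,.
\]
The part of degree one of $\frac13\tau_3$ is
\[
  \tr(K^2N) = (2s_1+t_1)\,xyu+(s_2+2t_2)\,xyv+t_1\,y^2v-s_2\,x^2u \,.
\]
The parts of degree one of $g_{xu}$, $g_{yv}$, $g_{xv}$, $g_{yu}$ are, respectively,
\[
  2x^2v-y^2u \,, \quad -x^2v-2y^2u \,, \quad -2xyu-y^2v \,, \quad 2xyv-x^2u \,,
\]
and that of~$g_{uv}$ is zero. Setting $a=s_1$ and $d=t_2$, the comparison gives
\[
  t_1 = 2a \,, \quad s_2 = 2d \,, \quad \kappa_{xv} = -2a \,, \quad \kappa_{yu} = 2d \,, \quad \kappa_{xu} = \kappa_{yv} = 0 \,.
\]

\emph{Terms of degree two.} From $\tau_2=0$ we get
\begin{equation}
\label{eq:N2}
  0 = \tfrac12\tr N^2 = (5a^2-r_2)\,u^2+(9ad+q_1-r_3)\,uv+(5d^2+q_2)\,v^2 \,.
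\end{equation}
The part of degree two of $\frac13\tau_3$ is
\begin{align*}
  \tr(KN^2) ={}& x\,\bigl(-(q_2+r_1)\,u^2+(2a^2-q_3-r_2)\,uv+2ad\,v^2\bigr) \\
  &+ y\,\bigl(-2ad\,u^2+(r_1-q_2-2d^2)\,uv+(r_2-q_3)\,v^2\bigr) \,,
\end{align*}
while that of $-2a\,g_{xv}+2d\,g_{yu}+\kappa_{uv}\,g_{uv}$ is
\[
  x\,\bigl(8a^2\,uv+(12ad-2\kappa_{uv})\,v^2\bigr)-y\,\bigl((12ad+2\kappa_{uv})\,u^2+8d^2\,uv\bigr) \,.
\]
The coefficients of $xuv$ and~$yv^2$ give $r_2=q_3=-3a^2$. Those of $xu^2$ and~$yuv$ give $q_2=-r_1=3d^2$. By~\eqref{eq:N2}, we conclude that $a=d=0$ and $q_1=r_3$.

\emph{Conclusion.} We have shown that
\[
  F = (y^2+q_1u^2,\ x^2+q_1v^2,\ 2xv,\ -2yu) \,.
\]
There are no $2$-nilpotents, so $q_1 \neq 0$. Rescaling $u$ and~$v$ by a common factor, we get $q_1=1$. In the coordinates $(x+v,\ y+u,\ x-v,\ y-u)$ this is the squaring map of~$\sC_4$.
\end{proof}

\section{Possible symmetries of the fifteen eigenpoints}
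\label{sec:symmetries}

Since the idempotents span~$A$, the group $\Aut(A)$ permutes them faithfully and is finite. Let $\varphi$ be an automorphism of prime order~$p$, and denote its eigenspaces by~$A_\lambda$. We have $A_\lambda A_\mu \subseteq A_{\lambda\mu}$. The map $F \colon A_\lambda \to A_{\lambda^2}$ vanishes only at the origin, so
\begin{equation}
\label{eq:dimensions}
  \dim A_\lambda \leq \dim A_{\lambda^2} \,.
\end{equation}
If $p$ is odd, squaring permutes the $p$-th roots of unity, so equality holds in~\eqref{eq:dimensions}. In this case the order of~$2$ modulo~$p$ is at most~$4$. Hence $p \in \{2,3,5,7\}$, and we examine these values in turn.

\subsection*{Order~\texorpdfstring{$2$}{2}}
By~\eqref{eq:dimensions}, the subalgebra~$A_1$ has dimension $2$ or~$3$. Lemma~\ref{lemma:subalgebras} excludes the second value. Then $A \cong \sC_4$, by Lemma~\ref{lemma:line} and Theorem~\ref{thm:aligned}.

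\subsection*{Order~\texorpdfstring{$3$}{3}}
If $\dim A_1=2$, we conclude as above that $A \cong \sC_4$. Otherwise $A=A_\omega \oplus A_{\omega^2}$, with both summands of dimension~$2$ and $A_\omega A_{\omega^2}=0$. So $F(x,y)=(H(y),G(x))$, where $x \in A_\omega$ and $y \in A_{\omega^2}$.

The map~$G$ induces a double cover of projective lines. Hence we can choose bases of the two summands so that $G(x)=(x_1^2,x_2^2)$. Then
\[
  0 = \tau_2 = x_1\,\de_{y_1}H_1+x_2\,\de_{y_2}H_2 \,,
\]
and therefore $H(y)=(\alpha y_2^2,\,\beta y_1^2)$. In the coordinates $(x_1,y_1,x_2,y_2)$ the algebra has the form~\eqref{eq:family} with all $b_j=0$. By Remark~\ref{rmk:scaling}, again $A \cong \sC_4$.

\subsection*{Order~\texorpdfstring{$5$}{5}}
The eigenvalues of~$\varphi$ are the four primitive fifth roots of unity, so $A$ has the form~\eqref{eq:family}. By Proposition~\ref{prop:five}, it is isomorphic to~$\sC_4$ or to~$\sE$.

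\subsection*{Order~\texorpdfstring{$7$}{7}}
The eigenvalues of~$\varphi$ are $1,\xi,\xi^2,\xi^4$, for a primitive seventh root of unity~$\xi$. Since $\xi^3,\xi^5,\xi^6$ are not eigenvalues, $A_\xi \oplus A_{\xi^2} \oplus A_{\xi^4}$ is a subalgebra of dimension~$3$. By Lemma~\ref{lemma:subalgebras}, this case does not occur.

\medskip
We can now state the classification.

\begin{theorem}
\label{thm:symmetries}
Up to isomorphism, there are exactly two isospectral algebras of dimension~$4$ with a nontrivial automorphism, namely $\sC_4$ and~$\sE$. The group $\Aut(\sE)$ is cyclic of order~$5$. The eigenpoints of~$\sE$ form three orbits, and no three of them are aligned.
\end{theorem}
\begin{proof}
The first statement follows from the four cases above. They also show that $\Aut(\sE)$ is a $5$-group. An irreducible representation of a finite $5$-group has dimension~$1$ or at least~$5$. Since $\Aut(\sE)$ acts faithfully on~$\C^4$, it is abelian.

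Every automorphism thus commutes with~$\sigma$, so it is diagonal, say with entries $t_0, \dotsc, t_3$. From $e_{j-1}^2=a_je_j$ we get $t_j=t_{j-1}^2$. Hence the automorphism is determined by~$t_0$, and $t_0^{15}=1$. It follows that $\Aut(\sE)=\langle\sigma\rangle$. As $\sigma$ fixes no nonzero vector, the fifteen nonzero idempotents form three orbits. The claim on alignments follows from Theorem~\ref{thm:aligned}.
\end{proof}

This tells us which additional hypotheses restore mediality in dimension four.

\begin{corollary}
For an isospectral algebra~$A$ of dimension~$4$, the following are equivalent:
\begin{enumerate}
  \item $A$ is medial;
  \item for some nonzero idempotent~$c$, the eigenspaces $A_c(\lambda)$ of~$L_c$ satisfy $A_c(\lambda)\,A_c(\mu) \subseteq A_c(\lambda\mu)$ for all $\lambda,\mu$;
  \item three eigenpoints of~$A$ are aligned;
  \item $\Aut(A)$ acts transitively on the nonzero idempotents.
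\end{enumerate}
\end{corollary}
\begin{proof}
Since $L_c$ is diagonalizable of order~$4$, condition~(2) says that $L_c$ is an automorphism. It follows from~(1), because $(cc)(xy)=(cx)(cy)$. Each of (2), (3), and~(4) implies $A \cong \sC_4$, by Theorems~\ref{thm:aligned} and~\ref{thm:symmetries}. Conversely, $\sC_4$ is medial and contains the subalgebra $\{x_0=x_2,\ x_1=x_3\}$. Its nonzero idempotents are the vectors $(\xi,\xi^2,\xi^4,\xi^8)$ with $\xi^{15}=1$, and the diagonal automorphisms permute them transitively.
\end{proof}

\subsection*{Comparison with the Jouanolou foliation}
An algebra without $2$-nilpotents gives an endomorphism $[x] \mapsto [F(x)]$ of its projectivization. It also gives a foliation by curves, induced by the vector field $\sum_j F_j\,\de_{x_j}$. For~$\sC_4$ we obtain a monomial map and the Jouanolou foliation of degree~$2$ on~$\p^3$, the three-dimensional version of the example in~\cite{Jo}.

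\begin{corollary}
\label{cor:jouanolou}
The endomorphisms of~$\p^3$ given by $\sE$ and~$\sC_4$ both have fifteen fixed points, each with multipliers $-2, 2i, -2i$, but they are not conjugate under $\mathrm{PGL}_4(\C)$. The two foliations both have fifteen singular points, each with eigenvalues proportional to $-3, -1+2i, -1-2i$, but they are not projectively equivalent.
\end{corollary}
\begin{proof}
The fixed points and the singular points are the eigenpoints. At the eigenpoint given by an idempotent~$c$, the linear parts of the map and of the foliation are induced on $A/\C c$ by $2L_c$ and by $2L_c-1$, respectively. This gives the stated values.

A projective equivalence of either kind would give linear coordinates in which the two squaring maps satisfy $F'(x)=\lambda F(x)+\ell(x)\,x$, for some $\lambda \neq 0$ and some linear form~$\ell$. Both maps have zero divergence, since $\tau_1=0$, whereas $\ell(x)\,x$ has divergence~$5\ell$. Thus $\ell=0$ and the two algebras are isomorphic, which contradicts Theorem~\ref{thm:example}.
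\end{proof}

\subsection*{Final remark}
We do not know whether there is an isospectral algebra of dimension~$4$ with trivial automorphism group, nor whether nonmedial isospectral algebras exist in dimension $n \geq 5$.

\begin{thebibliography}{KT22}

\bibitem[ASS17]{ASS}
H.~Abo, A.~Seigal, and B.~Sturmfels, \emph{Eigenconfigurations of tensors}, in: Algebraic and Geometric Methods in Discrete Mathematics, Contemp. Math. 685, Amer. Math. Soc., 2017, 1--25.

\bibitem[BGL24]{BGL}
V.~Beorchia, M.~Gallet, and A.~Logar, \emph{Eigenpoint collinearities of plane cubics}, arXiv preprint, 2024.

\bibitem[CS13]{CS}
D.~Cartwright and B.~Sturmfels, \emph{The number of eigenvalues of a tensor}, Linear Algebra Appl. 438 (2013), 942--952.

\bibitem[Eis95]{Ei}
D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[Gui18]{Gu}
A.~Guillot, \emph{Quadratic differential equations in three variables without multivalued solutions: Part~I}, SIGMA 14 (2018), arXiv:1804.10664.

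\bibitem[Jou79]{Jo}
J.-P.~Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem[KT18]{KT1}
Y.~Krasnov and V.~G.~Tkachev, \emph{Variety of idempotents in nonassociative algebras}, arXiv:1801.00617, 2018.

\bibitem[KT22]{KT2}
Y.~Krasnov and V.~G.~Tkachev, \emph{Medial and isospectral algebras}, arXiv:2210.08245, 2022.

\bibitem[LN12]{LN}
A.~Lins Neto, \emph{Fibers of the Baum--Bott map for foliations of degree two on~$\p^2$}, Bull. Braz. Math. Soc. 43 (2012), 129--169.

\bibitem[Tka24]{Tk}
V.~G.~Tkachev, \emph{Inner isotopes associated with automorphisms of commutative associative algebras}, Commun. Math. 32 (2024), no.~2, 153--184.

\end{thebibliography}

\end{document}
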